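\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\elt}{elt}

\begin{document}

\title[A short proof for bundles of singular plane cubics]{A short proof of
the characterization of projective bundles of singular plane cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The total space of a family of nodal and cuspidal plane cubics over a
  complete curve may fail to be projective. Kebekus described the
  projective families that have a nodal fiber in terms of elementary
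  transformations centered at roots of unity.

  We give a short algebraic proof of his two theorems. Both follow from
  one criterion, which is obtained by restricting the tautological line
  bundle of the normalization to the two sections that are glued together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a proper morphism $\pi:X\to C$ from a variety onto a smooth
projective curve whose scheme-theoretic fibers are integral plane cubics
with a node or a cusp. Following Kebekus \cite{Keb02b}, we call $X$ a
\emph{bundle of singular plane cubics}. Such a surface is complete, but not
always projective. Among the bundles with a nodal fiber, Kebekus determined
the projective ones. Up to finite base change, they arise from
$\PP^1\times C$ by performing elementary transformations along constant
sections at roots of unity, and then gluing the sections $0$ and $\infty$.
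The purpose of this note is to give a simpler proof of this result, which
is stated in theorems~\ref{thm:construction} and
\ref{thm:characterization}.

The question comes from the theory of rational curves of minimal degree. In
\cite{Keb02a}, families of singular rational curves are replaced by bundles
of plane cubics, and the projectivity of these bundles is used to bound the
dimension of the family of singular minimal curves through a general point.

The only earlier proof known to us is the original one,
\cite[sect.~4--6]{Keb02b}. It extracts local analytic roots of an ample
line bundle by means of the Mayer--Vietoris and exponential sequences. It
then builds a multisection of ``osculating points'', computes the
intersection numbers of its branches over the cusps, transforms the
normalization into a product, and inverts that transformation. The converse
is a separate computation, which shows that a certain section is
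$\mathbb{Q}$-Cartier.

We replace these steps by one observation. The normalization of $X$ is a
ruled surface $\PP(E)$, and the glued sections correspond to line
subbundles $A,B\subset E$, which coincide over a divisor $D\subset C$. A
line bundle pulled back from $X$ has the same restriction to both sections.
If its degree on the fibers is $k$, this gives an isomorphism $A^k\to B^k$
that is the identity over $D$. A $k$th root of that isomorphism is then a
root of unity at each point of $D$, and these are the roots of unity in the
theorems.

The tools are classical. The gluing construction and the reduction to ruled
surfaces are taken from \cite{Keb02a,Keb02b}; for the fact that the
normalization is ruled, see also \cite[thm.~II.2.8]{Kol96}. The description
of elementary transformations by vector bundles is standard, see
\cite{Mar82}. The descent of line bundles in section~\ref{sec:ample} is a
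special case of Milnor patching, \cite[\S2]{Mil71}, \cite[\S2.2]{Fer03}.
Its closest relative for surfaces is the exact sequence of Hartshorne and
Polini \cite[thm.~4.1(a)]{HP15}, and gluing conditions of this kind are
used to test projectivity in \cite[Ex.~II.7.13]{Har77} and \cite{Kol11}.
Our contribution is to derive Kebekus' theorems in this way. We prove the
special cases that we need, so that the argument depends only on textbook
facts.

We work over $\CC$. Base curves are smooth, connected and, except in
remark~\ref{rem:affine}, projective. We write $A^k$ for $A^{\otimes k}$,
and we regard effective divisors on $C$ as subschemes, which may be
non-reduced.

\section{Ruled surfaces and bundles of rank two}

This section recalls the two constructions that occur in the theorems.
Every ruled surface $\tilde\pi:\tilde X\to C$ is the bundle $\PP(E)$ of
\emph{lines} in a vector bundle $E$ of rank two, and
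$\Pic\tilde X=\mathbb{Z}\cdot\cO(1)\oplus\tilde\pi^*\Pic C$, see
\cite[V.2.2, V.2.3]{Har77}. Sections $s$ of $\tilde\pi$ correspond to line
subbundles $s^*\cO(-1)\subset E$.

\subsection{Gluing two sections}\label{sec:gluing}

Let $s_0\ne s_\infty$ be sections of $\tilde X=\PP(E)$. Any point of $C$
has a neighborhood $\Spec R$ on which $E$ has a frame $v,w$ with $w$
nowhere contained in either of the two subbundles. Let $y$ be the fiber
coordinate that labels the line $\langle v+yw\rangle$. After adding a
multiple of $w$ to $v$, we have
\begin{equation}\label{eq:chart}
  s_0=\{y=h\},\qquad s_\infty=\{y=-h\},\qquad 0\ne h\in R.
\end{equation}
The \emph{identification morphism} $\gamma:\tilde X\to X$ is defined over
$\Spec R$ by
$$
y\mapsto (a,b)=\bigl(y^2-h^2,\;y(y^2-h^2)\bigr).
$$
It maps onto the family of projective cubics with affine equation
$b^2=a^2(a+h^2)$. It is finite, satisfies $\gamma s_0=\gamma s_\infty$, and
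is an isomorphism away from the two sections. The ring
$R[a,b]=R+(y^2-h^2)R[y]$ consists of the polynomials $f$ with $f(h)=f(-h)$.
So $X$ is the quotient space of $\tilde X$ by $s_0(\mu)\sim s_\infty(\mu)$,
$\mu\in C$, with structure sheaf
\begin{equation}\label{eq:functions}
  \cO_X=\{f\in\gamma_*\cO_{\tilde X}\mid s_0^*f=s_\infty^*f\}.
\end{equation}
In particular, the local pieces fit together, and the construction commutes
with finite base change.

\begin{lem}\label{lem:reduction}
  Let $X'\to C'$ be a projective bundle of singular plane cubics with a
  nodal fiber. Then there is a finite morphism $C\to C'$ such that
  $X=X'\times_{C'}C$ is obtained from a ruled surface by gluing two
  distinct sections.
\end{lem}

\begin{proof}
  The family is flat and proper. Being integral, being at worst nodal and
  being smooth are open conditions on its fibers, so the geometric generic
  fiber is an integral curve of arithmetic genus one with a node. We can
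  therefore choose $C$, with function field $K$, such that the generic
  fiber of $X$ is $\PP^1_K$ with two $K$-points identified.

  Let $\eta:\tilde X\to X$ be the normalization. It is an isomorphism over
  the smooth points of the fibers $X_\mu$. A fiber $\tilde X_\mu$ is a
  Cartier divisor on a normal surface, so it has no embedded or isolated
  points. As it agrees with $X_\mu$ outside a finite set, it is integral.
  By flatness its arithmetic genus is zero, so $\tilde X_\mu\cong\PP^1$.
  Thus $\tilde X$ is ruled, and the two $K$-points extend to sections with
  $\eta s_0=\eta s_\infty$.

  Let $Y$ be obtained by gluing these sections. By \eqref{eq:functions},
  $\eta$ induces a finite surjection $\beta:Y\to X$, which is an
  isomorphism on generic fibers. Let $f$ be a germ of $\beta_*\cO_Y$ at a
  point of $X_\mu$, and let $x$ be a local parameter at $\mu$. Then
  $x^mf\in\cO_X$ for some $m\ge0$. If $m>0$, then $x^mf$ vanishes on the
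  reduced fiber $X_\mu$, so it lies in $x\cO_X$ and we may lower $m$. Hence
  $\beta_*\cO_Y=\cO_X$, and $\beta$ is an isomorphism.
\end{proof}

\subsection{Elementary transformations}

An elementary transformation blows up a point of a ruled surface and
contracts the strict transform of the fiber through it,
\cite[V.5.7.1]{Har77}. If the point is $\{x=z=0\}$, where $x$ is a local
parameter on $C$ and $z$ a fiber coordinate, then $z/x$ is a fiber
coordinate on the new surface.

Let $D_1,\dots,D_n$ be effective divisors on $C$ with disjoint supports,
and let $\sigma_1,\dots,\sigma_n$ be sections. The birational map
$\elt_{(\sigma_i,D_i)}$ performs $m$ successive elementary transformations
over each point of multiplicity $m$ in $D_i$, centered on $\sigma_i$ and
its strict transforms. If $\sigma_i=\{z=0\}$ near such a point, it
therefore replaces $z$ by $z/x^m$.

\begin{lem}\label{lem:elt}
  Let $t$ be a coordinate on $\PP^1$, and let
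  $\sigma_i=\{t=\xi_i\}\subset\PP^1\times C$ with
  $\xi_1,\dots,\xi_n\in\CC^*$. There is a vector bundle $E$ of rank two
  with global sections $e_0,e_\infty$ such that
  \begin{equation}\label{eq:data}
    \divisor(e_0\wedge e_\infty)=D_1+\dots+D_n
    \quad\text{and}\quad
    e_0|_{D_i}=\xi_i\,e_\infty|_{D_i}\ \text{ for all } i.
  \end{equation}
  For any such $(E,e_0,e_\infty)$, the map
  $$
  \Phi:\PP^1\times C\dashrightarrow\PP(E),\qquad
  (t,\mu)\mapsto\langle e_0(\mu)-t\,e_\infty(\mu)\rangle
  $$
  is $\elt_{(\sigma_i,D_i)}$. The sections $e_0$ and $e_\infty$ vanish
  nowhere, and the subbundles they span give the strict transforms of
  $\{t=0\}$ and $\{t=\infty\}$.
\end{lem}

\begin{proof}
  At a point $\mu$ of multiplicity $m>0$ in $D_i$, with local parameter
  $x$, put
  $$
  v_\mu=x^{-m}(e_0-\xi_ie_\infty).
  $$
  Since $v_\mu\wedge e_\infty=x^{-m}e_0\wedge e_\infty$,
  condition~\eqref{eq:data} says that $v_\mu,e_\infty$ is a frame of $E$
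  near each such $\mu$, and that $e_0,e_\infty$ is a frame elsewhere. These
  frames define a locally free subsheaf of
  $\CC(C)e_0\oplus\CC(C)e_\infty$, which proves existence.

  Away from the $D_i$, the map $\Phi$ is an isomorphism. Near $\mu$ we have
  $$
  e_0-te_\infty=x^mv_\mu-(t-\xi_i)e_\infty,
  $$
  so $\Phi$ replaces the fiber coordinate $t-\xi_i$ by $(t-\xi_i)/x^m$, as
  required. Finally, $e_0(\mu)=\xi_ie_\infty(\mu)\neq0$.
\end{proof}

\section{Characterization of the projective bundles}

We can now state the two results, which are theorems~3.1 and 3.2 of
\cite{Keb02b}. The first decides which members of an explicit class of
bundles are projective. The second says that, up to base change, this class
contains every projective bundle with a nodal fiber.

\begin{thm}[Kebekus]\label{thm:construction}
  Let $D_1,\dots,D_n$ be effective divisors on $C$ with disjoint supports,
  and let $\sigma_0,\sigma_1,\dots,\sigma_n,\sigma_\infty$ be distinct
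  constant sections of $\PP^1\times C$. Define $X$ by
  \begin{equation}\label{eq:construction}
    \PP^1\times C
    \;\overset{\elt_{(\sigma_i,D_i)}}{\dashrightarrow}\;
    \tilde X\xrightarrow{\ \gamma\ }X,
  \end{equation}
  where $\gamma$ glues the strict transforms of $\sigma_0$ and
  $\sigma_\infty$. Then $X$ is projective if and only if, in some
  coordinate on $\PP^1$, the section $\sigma_0$ lies at $0$, the section
  $\sigma_\infty$ lies at $\infty$, and every $\sigma_i$ with $D_i\ne0$
  lies at a root of unity.
\end{thm}

The proviso $D_i\ne0$ is implicit in \cite{Keb02b}, since a section with
$D_i=0$ takes no part in the construction.

\begin{thm}[Kebekus]\label{thm:characterization}
  Let $X'\to C'$ be a projective bundle of singular plane cubics with at
  least one nodal fiber. Then there is a finite morphism of smooth curves
  $C\to C'$ such that $X'\times_{C'}C$ is isomorphic over $C$ to a bundle
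  of the form~\eqref{eq:construction}.
\end{thm}

\section{Ample line bundles}\label{sec:ample}

Let $\pi:X\to C$ be obtained from $\tilde X=\PP(E)$ by gluing two distinct
sections $s_0$ and $s_\infty$, and let $A,B\subset E$ be the corresponding
subbundles. Let $D$ be the divisor of zeros of the wedge product
$A\otimes B\to\det E$. In the chart~\eqref{eq:chart}, the bundles $A$ and
$B$ are spanned by $v+hw$ and $v-hw$, and $D=\{h=0\}$. Thus
$s_0|_D=s_\infty|_D$, and $A|_D=B|_D$ as subbundles of $E|_D$.

\begin{prop}\label{prop:criterion}
  Let $k>0$. Then $X$ carries an ample line bundle of degree $k$ on the
  fibers if and only if there is an isomorphism $\psi:A^k\to B^k$ whose
  restriction to $D$ is the identity.
\end{prop}

\begin{proof}
  Suppose that such a line bundle exists. Dualizing it and twisting by a
  line bundle from $C$, we obtain $N\in\Pic X$ with an isomorphism
  $\theta:\cO(-k)\to\gamma^*N$. Since $\gamma s_0=\gamma s_\infty$, we may
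  define $\psi$ as the composition
  $$
  A^k\xrightarrow{\ s_0^*\theta\ }(\gamma s_0)^*N=(\gamma s_\infty)^*N
  \xrightarrow{\ (s_\infty^*\theta)^{-1}\ }B^k.
  $$
  It is the identity over $D$ because $s_0|_D=s_\infty|_D$.

  Conversely, given $\psi$, consider the $\cO_X$-module
  $$
  N=\{e\in\gamma_*\cO(-k)\mid\psi(s_0^*e)=s_\infty^*e\}.
  $$
  We claim that $N$ is invertible and that $\gamma^*N=\cO(-k)$. This needs
  checking only along the glued curve, so we work in the
  chart~\eqref{eq:chart}. There $\psi$ sends $(v+hw)^k$ to $u\,(v-hw)^k$
  for a unit $u\in R$. As $\psi|_D$ is the identity, $u=1+2hr$ with
  $r\in R$. Set
  $$
  e=\bigl(1+r(h-y)\bigr)\,(v+yw)^k .
  $$
  The first factor equals $1$ on $s_0$ and $u$ on $s_\infty$. Hence $e$
  lies in $N$ and generates $\cO(-k)$ near both sections. By
  \eqref{eq:functions}, a multiple $fe$ lies in $N$ exactly when
  $f\in\cO_X$. This proves the claim.

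  For sufficiently ample $M\in\Pic C$, the line bundle
  $L=N^{-1}\otimes\pi^*M$ pulls back to the ample bundle
  $\cO(k)\otimes\tilde\pi^*M$. Ampleness descends along finite surjections
  of proper schemes, \cite[Ex.~III.5.7(d)]{Har77}, so $L$ is ample.
\end{proof}

\section{Proof of theorem~\ref{thm:characterization}}

Finite base change preserves projectivity. By lemma~\ref{lem:reduction} we
may thus assume that we are in the setting of section~\ref{sec:ample}, and
proposition~\ref{prop:criterion} provides $k$ and $\psi:A^k\to B^k$.

In rational trivializations of $A$ and $B$, the map $\psi$ is a rational
function on $C$. Adjoin a $k$th root of this function, and pull everything
back along the resulting finite cover. Now $\psi=\varphi^k$ for a rational
section $\varphi$ of $A^{-1}\otimes B$. Like $\psi$, it has neither zeros
nor poles, so it is an isomorphism $A\to B$.

After tensoring $E$ with $A^{-1}$, we may assume that $A$ is spanned by a
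global section $e_0$. Then $e_\infty=\varphi(e_0)$ spans $B$, and
$D=\divisor(e_0\wedge e_\infty)$. Over $D$ we have $e_0=\xi e_\infty$ for a
function $\xi\in H^0(\cO_D)$, and also
$$
e_0^k=\psi(e_0^k)=e_\infty^k .
$$
Therefore $\prod_{i=1}^k(\xi-\xi_i)=\xi^k-1=0$, where $\xi_1,\dots,\xi_k$
are the $k$th roots of unity. In each local ring of $D$ all factors but one
are units, so the remaining one is zero. Hence $D=D_1+\dots+D_k$, where the
$D_i$ have disjoint supports and $\xi|_{D_i}=\xi_i$.

This is condition~\eqref{eq:data}. By lemma~\ref{lem:elt}, the surface
$\PP(E)$ is obtained from $\PP^1\times C$ by $\elt_{(\sigma_i,D_i)}$ with
$\sigma_i=\{t=\xi_i\}$, and the glued sections are the strict transforms of
$\{t=0\}$ and $\{t=\infty\}$. \qed

\section{Proof of theorem~\ref{thm:construction}}

Choose a coordinate $t$ with $\sigma_0=\{t=0\}$ and
$\sigma_\infty=\{t=\infty\}$, and write $\sigma_i=\{t=\xi_i\}$ with
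$\xi_i\in\CC^*$. By lemma~\ref{lem:elt} we are in the setting of
section~\ref{sec:ample}, with $A=\cO_Ce_0$, $B=\cO_Ce_\infty$ and
$D=\sum D_i$. Moreover, for every $k>0$,
\begin{equation}\label{eq:powers}
  e_0^k=\xi_i^k\,e_\infty^k\quad\text{over }D_i.
\end{equation}

\subsection{Sufficiency}

By assumption we can choose $t$ and $k$ such that $\xi_i^k=1$ whenever
$D_i\ne0$. By \eqref{eq:powers}, the isomorphism $e_0^k\mapsto e_\infty^k$
is the identity over $D$. So $X$ is projective by
proposition~\ref{prop:criterion}.

\subsection{Necessity}\label{sec:necessity}

If $X$ is projective, take $k$ and $\psi$ from
proposition~\ref{prop:criterion}. Since $C$ is complete,
$\psi(e_0^k)=c\,e_\infty^k$ for a constant $c\in\CC^*$. By
\eqref{eq:powers}, we have $\xi_i^k=c$ whenever $D_i\ne0$. Dividing $t$ by
a $k$th root of $c$ turns all these $\xi_i$ into $k$th roots of unity. \qed

\begin{rem}\label{rem:affine}
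  One may also allow affine base curves and read ``projective'' as
  ``projective over $C$''. Completeness is needed only in
  section~\ref{sec:necessity}, so theorem~\ref{thm:characterization} and
  the sufficiency in theorem~\ref{thm:construction} remain true, with the
  same proofs. The necessity does not. Take $C=\Spec\CC[x,x^{-1}]$, and for
  $j=1,2$ take $D_j=\{x=j\}$ and $\xi_j=j$. Then $\psi(e_0)=xe_\infty$
  satisfies the condition of proposition~\ref{prop:criterion} with $k=1$,
  although $\xi_2/\xi_1$ is not a root of unity.
\end{rem}

\end{document}
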